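\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\immerses{\looparrowright}
\def\RR{\mathbb{R}}
\def\ess{\ensuremath{\mathbb{S}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclic conjugates and the $W$-cycles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Louder and Wilton's strong
  form of Wise's $W$-cycles conjecture.  Label each vertex of a
  primitive immersed loop by the word read in one circuit from that
  vertex, and compare the labels in the Magnus order.  This stacks the
  loop, and the theorem follows by counting one set of edges.  The
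  proof uses no towers, no induction and no facts about one-relator
  groups.
\end{abstract}

\section{Introduction}

Wise's $W$-cycles conjecture \cite{wise}, which arose from the
coherence problem for one-relator groups, bounds the number of ways in
which the powers of a loop can lift along an immersion of graphs.
Given immersions $\rho:\Gamma'\immerses\Gamma$ and
$\Lambda:S^1\immerses\Gamma$, write $\ess$ for the union of those
components of
\[
\Gamma'\times_\Gamma S^1=\{(v,x)\in\Gamma'\times S^1\mid \rho(v)=\Lambda(x)\}
\]
that are circles.  The two projections restrict to an immersion
$\Lambda':\ess\to\Gamma'$ and, if $\ess$ is non-empty, a covering map
$\sigma:\ess\to S^1$.  One calls $\Lambda$ \emph{primitive} if it does
not factor through a covering $S^1\to S^1$ of degree greater than one,
and $\Lambda'$ \emph{reducible} if some edge of $\Gamma'$ has fewer
than two preimages in $\ess$.

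The conjecture was settled independently by Louder and Wilton
\cite{lw} and by Helfer and Wise \cite{hw}.  Our aim is a simpler
proof of the following strong form.

\begin{theorem}[{\cite[Theorem~2]{lw}}]
  \label{maintheorem}
  If $\Gamma$ and $\Gamma'$ are finite connected graphs, $\Lambda$ is
  primitive and $\ess$ is non-empty, then either $\Lambda'$ is
  reducible or
  \[
  \deg\sigma\leq-\chi(\Gamma').
  \]
\end{theorem}

In \cite{lw} the graphs are also assumed to be core graphs, which we
shall not need.  The conjecture itself is deduced as in \cite{lw,hw}.

\begin{corollary}[The $W$-cycles conjecture]
  If $\Gamma$ and $\Gamma'$ are finite connected graphs and $\Lambda$
  is primitive, then $\ess$ has at most $b_1(\Gamma')$ components.
\end{corollary}

\begin{proof}
  We may assume that $\ess$ is non-empty.  It has at most $\deg\sigma$
  components, so by Theorem~\ref{maintheorem} we may also assume that
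  some edge of $\Gamma'$ is traversed at most once.  Delete that edge.
  If it was not traversed, no circle is lost and $b_1$ does not
  increase.  If it was traversed once, it was non-separating, so one
  circle is lost and $b_1$ drops by one.  Now induct on the number of
  edges, treating each remaining component separately.
\end{proof}

Both original proofs of Theorem~\ref{maintheorem} rest on an order
that has to be built for the particular loop.  Helfer and Wise, like
Duncan and Howie \cite{dh} before them, order the associated
one-relator group; they invoke its local indicability, the Burns--Hale
theorem and Weinbaum's subword theorem.  Louder and Wilton lift the
loop to an embedding in $\Gamma\times\RR$, called a \emph{stacking},
by induction along a maximal tower of infinite cyclic covers.  They
then study the arcs of the stacking that are visible from above and
from below.  These methods have recently been extended by Ta Shma
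\cite{tashma} and Shomroni \cite{shomroni}.

We keep Louder and Wilton's notion of a stacking and shorten both
halves of their argument.  The tower is replaced by the identity
\eqref{eq:conjugate} below, which shows that a single order on the
free group, chosen without reference to the loop, stacks every
primitive loop.  The analysis of visible arcs is replaced by one count
of edges (Lemma~\ref{lem:count}), which is a stripped-down version of
their view from above.

The order is the classical one given by the Magnus expansion
\cite{magnus}; see also \cite{clayrolfsen}.  We include its
construction, so that nothing has to be quoted.  The closest precedent
for our use of it is the work of Antol\'in, Dicks and \v{S}uni\'c
\cite{ads}.  They show that the cosets of a maximal cyclic subgroup
$\langle w\rangle$ can be ordered invariantly in a free group, and
indeed in any locally residually torsion-free nilpotent group.  In a
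free group these cosets correspond to the conjugates of $w$, so
Lemma~\ref{lem:exist} may be viewed as a concrete form of their
result.  The principle behind it, that a bi-invariant order induces an
invariant order on the cosets of a centralizer, is standard.

\section{Stackings}

\subsection{Ordering the vertices of a loop}

Orient the edges of $\Gamma$.  Subdivide the other graphs so that all
maps send edges to edges, and pull back the orientations; this affects
neither Euler characteristic nor reducibility.  The edges of a circle
need not all point the same way around it.  We write $V(\cdot)$ and
$E(\cdot)$ for vertex and edge sets, and $\iota e$ and $\tau e$ for
the initial and terminal vertices of an edge $e$.  A map is an
immersion exactly when any two distinct edges $e,f$ with the same
image satisfy $\iota e\neq\iota f$ and $\tau e\neq\tau f$.

We use stackings in their combinatorial form (compare
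\cite{lw:negative,tashma}).

\begin{definition}
  A \emph{stacking} of $\Lambda:S^1\immerses\Gamma$ is a total order
  on $V(S^1)$ such that
  \[
  \iota e<\iota f\quad\Longleftrightarrow\quad\tau e<\tau f
  \]
  for all edges $e,f$ of $S^1$ with $\Lambda(e)=\Lambda(f)$.
\end{definition}

\subsection{Counting edges}

Let $\Gamma'$ be finite and connected, and let $\ess$ be non-empty.

\begin{lemma}
  \label{lem:count}
  If $\Lambda$ has a stacking and $\Lambda'$ is not reducible, then
  \[
  |V(\Gamma')|+\deg\sigma\leq|E(\Gamma')|.
  \]
\end{lemma}

\begin{proof}
  Call $\sigma(x)$ the \emph{height} of a vertex $x$ of $\ess$.  The
  vertices of $\ess$ over a given vertex $v$ of $\Gamma'$ have
  distinct heights, since $\ess\subseteq\Gamma'\times S^1$.  There are
  at least two of them, since an edge at $v$ has at least two
  preimages and $\Lambda'$ is an immersion.  Call the highest of them
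  a \emph{top} vertex.  Thus $\ess$ has exactly $|V(\Gamma')|$ top
  vertices.  Let $T$ be the set of edges of $\ess$ with at least one
  top endpoint.  We show that
  \[
  |V(\Gamma')|+\deg\sigma\leq|T|\leq|E(\Gamma')|.
  \]

  Suppose that distinct edges $e,f$ of $\ess$ have the same image in
  $\Gamma'$.  Then $\iota e\neq\iota f$; say $\iota e$ is the lower.
  As $\sigma(e)$ and $\sigma(f)$ have the same image in $\Gamma$, the
  stacking condition makes $\tau e$ lower than $\tau f$, so
  $e\notin T$.  Hence $\Lambda'$ is injective on $T$, which gives the
  upper bound.

  For the lower bound, cut $\ess$ at the preimages of the least vertex
  of $S^1$.  This yields $\deg\sigma$ arcs, each running once around
  $S^1$.  The ends of an arc are not top, because each is the lowest
  of at least two vertices in its fibre.  But every arc contains a top
  vertex, namely its preimage of the greatest vertex of $S^1$.  Walk
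  along an arc, and take the edge just after each top vertex together
  with the edge just before the first top vertex.  These are distinct
  edges of $T$, and they outnumber the top vertices of the arc by one.
  Summing over the arcs gives the lower bound.
\end{proof}

\section{A conjugation argument}

It remains to find a stacking.  We first recall the Magnus order, in a
known variant that avoids power series by making the variables square
to zero.

\begin{lemma}
  \label{lem:magnus}
  The free group $F$ on a finite set $A$ has a total order that is
  invariant under conjugation.
\end{lemma}

\begin{proof}
  Let $R$ be the ring of integer polynomials in non-commuting
  variables $X_a$, for $a\in A$, modulo the relations $X_a^2=0$.  The
  monomials with no two adjacent variables equal form an additive
  basis of $R$.  Since $(1+X_a)(1-X_a)=1$, there is a homomorphism
  $\mu:F\to R^\times$ with $\mu(a)=1+X_a$, and $\mu(a^k)=1+kX_a$ for
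  every integer $k$.  Any $g\neq1$ can be written as
  $a_1^{k_1}\dotsb a_m^{k_m}$ with $m\geq1$, $k_i\neq0$ and
  $a_i\neq a_{i+1}$.  The part of $\mu(g)$ of degree $m$ is then
  \[
  k_1\dotsb k_m\,X_{a_1}\dotsb X_{a_m}\neq0,
  \]
  so $\mu$ is injective.

  List the basis monomials in order of non-decreasing degree, and
  order $F$ lexicographically: $g<h$ if the first non-zero coefficient
  of $\mu(h)-\mu(g)$ is positive.  Conjugating $g$ and $h$ by $c\in F$
  turns this difference into
  $\mu(c^{-1})\bigl(\mu(h)-\mu(g)\bigr)\mu(c)$.  The outer factors
  have constant term $1$, so the non-zero part of lowest degree is
  unchanged, and with it the first non-zero coefficient.
\end{proof}

Moving the base point of a loop across an edge conjugates the word it
spells by the label of that edge.  This is all that we need.

\begin{lemma}
  \label{lem:exist}
  If $\Gamma$ is finite and $\Lambda:S^1\immerses\Gamma$ is primitive,
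  then $\Lambda$ has a stacking.
\end{lemma}

\begin{proof}
  Let $F$ be the free group on $E(\Gamma)$, ordered as in
  Lemma~\ref{lem:magnus}.  Fix a direction around $S^1$.  For
  $x\in V(S^1)$, let $w_x\in F$ be the word spelt by $\Lambda$ in one
  circuit starting at $x$; it is reduced because $\Lambda$ is an
  immersion.  If $w_x=w_y$, then the two words agree letter by letter,
  so $\Lambda$ factors through the quotient of $S^1$ by the rotation
  taking $x$ to $y$, and primitivity forces $x=y$.  We may therefore
  order $V(S^1)$ totally by setting
  \[
  x<y\quad\Longleftrightarrow\quad w_x<w_y.
  \]

  Let $e$ be an edge of $S^1$ and let $a=\Lambda(e)$.  For some word
  $u$, the pair $(w_{\iota e},w_{\tau e})$ is $(au,ua)$ if $e$ points
  in the chosen direction, and $(ua^{-1},a^{-1}u)$ if it does not.  In
  both cases
  \begin{equation}
    \label{eq:conjugate}
    w_{\tau e}=a^{-1}w_{\iota e}\,a.
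  \end{equation}
  If $\Lambda(f)=a$ as well, then likewise
  $w_{\tau f}=a^{-1}w_{\iota f}\,a$.  Conjugation by $a$ preserves the
  order, so $\iota e<\iota f$ if and only if $\tau e<\tau f$.
\end{proof}

\begin{remark}
  For the loop $aabbb$, the words $w_x$ are, in cyclic order,
  \[
  aabbb,\quad abbba,\quad bbbaa,\quad bbaab,\quad baabb.
  \]
  Their images under $\mu$ agree in degrees $0$ and $1$, and their
  coefficients of $X_aX_b$ are $6,3,0,2,4$.  If $X_aX_b$ is listed
  before $X_bX_a$, these numbers determine the stacking.  Every
  $a$-edge descends by $3$ and every $b$-edge climbs by $2$, so no two
  edges with the same label cross.
\end{remark}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
  Lemma~\ref{lem:exist} gives a stacking of $\Lambda$.  If $\Lambda'$
  is not reducible, Lemma~\ref{lem:count} then gives
  $\deg\sigma\leq|E(\Gamma')|-|V(\Gamma')|=-\chi(\Gamma')$.
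\end{proof}

\end{document}
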